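\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\La}{\Lambda}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\rad}{\operatorname{rad}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{expl}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\newenvironment{pf}{\par\medskip{\it Proof }\ }{\hfill$\Box$\par\bigskip}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf\large Algebras whose bounded modules are periodic}
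\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that a selfinjective special biserial algebra, over any field, satisfies the finite generation condition (Fg) if and only if all its bounded modules are periodic, and that this happens exactly when some power of the Nakayama automorphism is inner. The condition can be read off from the scalars in the socle relations. In particular every Brauer graph algebra satisfies (Fg). We also give a symmetric algebra of complexity two whose bounded modules are periodic but which does not satisfy (Fg). This settles two questions of Erdmann.
\end{abstract}

AMS Subject classification: 16E40, 16G20, 16D50.

\section{Introduction}

Let $\La$ be a selfinjective algebra of finite dimension over a field $K$, and let $M$ be a finite-dimensional indecomposable $\La$-module which is not projective. One says that $M$ is {\it bounded} if the terms of its minimal projective resolution have bounded dimension, and {\it periodic} if it is isomorphic to a syzygy $\Omega^r(M)$ with $r\geq1$. Following Erdmann \cite{E}, a bounded module which is not periodic is called a {\it criminal}.

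The algebra satisfies (Fg) if its Hochschild cohomology $HH^*(\La)$ is Noetherian and $\Ext^*_\La(\La/\rad\La,\La/\rad\La)$ is a finitely generated $HH^*(\La)$-module. This hypothesis underlies the theory of support varieties in \cite{EHSST}, and it rules out criminals \cite[5.3]{EHSST}. Thus the criminals found by Schulz \cite{Sch} show that (Fg) can fail. We are concerned with the converse: are criminals the only obstruction to (Fg)?

Erdmann \cite{E} considered families of weakly symmetric special biserial algebras of infinite type, obtained by varying the scalars in the socle relations, over an algebraically closed field containing non-roots of unity. Her theorem says that the whole family is free of criminals precisely when its Brauer graph is a tree. She asked whether (Fg) holds in that case, and whether it holds for every selfinjective algebra which has no criminals and whose modules have finite complexity.

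Among selfinjective special biserial algebras, (Fg) has been established for several classes. Apart from blocks of group algebras, these include the algebras of finite type \cite{Du}, the tame Hecke algebras \cite{SS}, and the radical cube zero algebras of \cite{ST}. The weakly symmetric algebras with radical cube zero which satisfy (Fg) were determined in \cite{ES}. For the selfinjective case with radical cube zero see \cite{San}, and for trivial extensions of tame hereditary algebras see \cite{HS}. For large classes of Brauer graph algebras the groups $HH^1$ and $HH^2$ have been computed \cite{CSS, LWX}, but as far as we know (Fg) was open, even for trees.

We decide the question for each individual selfinjective special biserial algebra. There is no hypothesis on the field, the Nakayama permutation or the representation type. It is enough to consider algebras which are basic, indecomposable and different from $K$, and we always do so. In Section 2 we attach to such an algebra a graph $G_\La$, and to each cycle $\gamma$ of this graph a parameter $q(\gamma)\in K^*$, which is a product of ratios of socle scalars.

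\begin{theorem}\label{main}
Let $\La$ be a selfinjective special biserial algebra over an arbitrary field $K$. Then the following are equivalent:\\
(a) $\La$ satisfies (Fg).\\
(b) $\La$ has no criminals.\\
(c) Some positive power of the Nakayama automorphism of $\La$ is inner.\\
(d) For every cycle $\gamma$ of $G_\La$, the parameter $q(\gamma)$ is a root of unity.
\end{theorem}

The proof shows that in this case $HH^*(\La)$ and all $\Ext^*_\La(M,M')$ are finitely generated over a subalgebra of $HH^*(\La)$ with at most two generators. Conditions (c) and (d) give the following at once.

\begin{cor}\label{cor}
A selfinjective special biserial algebra $\La$ satisfies (Fg) in each of the following cases:\\
(1) $\La$ is symmetric, for instance a Brauer graph algebra;\\
(2) $G_\La$ is a tree;\\
(3) $K$ is algebraic over a finite field.
\end{cor}

Part (2) answers the first question of \cite{E}. Theorem \ref{main} also contains the theorem of \cite{E}, because the parameter of a cycle can be given any non-zero value by changing one socle scalar. The second question has a negative answer.

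\begin{theorem}\label{counter}
Over every algebraically closed field there is a symmetric algebra of dimension $38$ with the following properties. All its modules have complexity at most two, and it has no criminals, but it does not satisfy (Fg).
\end{theorem}

Most of the work goes into the implication (d) $\Rightarrow$ (a). We write $\La=R/(z)$, where $R$ is an infinite-dimensional gentle algebra and $z$ is a regular normal element. As for a hypersurface, $z$ gives one Hochschild class $\chi$. A second class $\eta$ comes from the periodicity of the bimodule resolution of $R$. There are obstructions to passing this class from $R$ to $\La$, and we show that they vanish by studying walks in an infinite tree.

Section 2 describes the algebras, and Section 3 produces criminals when (d) fails. The tree is studied in Section 4 and the two classes are constructed in Section 5. The Theorems are proved in Sections 6 and 7. The algebra in Theorem \ref{counter} is wild. We do not know whether a tame selfinjective algebra without criminals must satisfy (Fg).

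\section{The algebras}

Modules are right modules and paths are composed from left to right. An algebra $K\cQ'/I$, with $I$ admissible, is {\it special biserial} if at most two arrows start and at most two arrows end at each vertex, and if for each arrow $\alpha$ there is at most one arrow $\beta$ with $\alpha\beta\notin I$ and at most one arrow $\beta'$ with $\beta'\alpha\notin I$. We use a presentation in which redundant arrows are allowed.

\begin{defi}\label{data}\normalfont
Suppose we are given:
\begin{enumerate}
\item A finite connected quiver $\cQ$ in which exactly two arrows start at each vertex. We write $\bar\alpha$ for the other arrow starting where $\alpha$ starts.
\item A permutation $\sigma$ of the arrows such that $\sigma\alpha$ starts where $\alpha$ ends.
\item Integers $\ell_\alpha\geq1$, constant on the cycles of $\sigma$, such that the permutation $\nu:\alpha\mapsto\sigma^{\ell_\alpha}\alpha$ commutes with $\alpha\mapsto\bar\alpha$.
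\item A scalar $c_\alpha\in K^*$ for each arrow $\alpha$.
\end{enumerate}
Put $f\alpha=\overline{\sigma\alpha}$ and $C_\alpha=\alpha\,\sigma(\alpha)\cdots\sigma^{\ell_\alpha-1}(\alpha)$, and define
$$R=K\cQ/(\alpha f(\alpha):\alpha\in\cQ_1),\qquad z=\sum_\alpha c_\alpha C_\alpha,\qquad \La_{\bf c}=R/(z).$$
\end{defi}

Thus the socle relations are $c_\alpha C_\alpha+c_{\bar\alpha}C_{\bar\alpha}=0$. The algebras of \cite{E} are those with $\nu=1$. When $c_{\bar\alpha}=-c_\alpha$ for all $\alpha$, one gets the biserial fractional Brauer graph algebras of \cite{LL, X}. The completion of $R$ is a ribbon graph order. These orders go back to Kauer and Roggenkamp, and their connection with Brauer graph algebras is studied in \cite{Gn}.

The permutation $\nu$ commutes with $\sigma$ and $f$, and is an automorphism of $\cQ$. Let $k$ be its order. Since $\cQ$ is connected, $\sigma$ and $\alpha\mapsto\bar\alpha$ generate a transitive group. Hence $\langle\nu\rangle$ {\it acts freely on the arrows}. For $r\geq0$ we write
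$$S_r(\alpha)=\alpha\,\sigma(\alpha)\cdots\sigma^{r-1}(\alpha),\qquad F_r(\alpha)=\alpha\,f(\alpha)\cdots f^{r-1}(\alpha),$$
where $r=0$ gives the trivial path at the start of $\alpha$. The paths $S_r(\alpha)$ form a basis of $R$. We call the $F_r(\alpha)$ {\it antipaths}. Let $E$ be the span of the idempotents $e_i$, and let $J$ be the ideal of $R$ generated by the arrows.

\begin{rem}\label{basic}\normalfont
(1) Define an automorphism $\theta$ of $K\cQ$, and of $R$, by
$$\theta(e_i)=e_{\nu i},\qquad \theta(\alpha)=(c_{\sigma\alpha}/c_\alpha)\,\nu(\alpha).$$
In $R$ we have $\alpha z=c_{\sigma\alpha}S_{\ell_\alpha+1}(\alpha)$ and $z\,\nu(\alpha)=c_\alpha S_{\ell_\alpha+1}(\alpha)$. It follows that $z$ is not a zero divisor on either side, and that
\begin{equation}\label{normal}
az=z\theta(a)\quad(a\in R),\qquad \theta(z)=z.
\end{equation}
It also follows that $\La_{\bf c}$ has a basis consisting of the $e_i$, the $S_r(\alpha)$ with $0<r<\ell_\alpha$, and one of $C_\alpha,C_{\bar\alpha}$ for each vertex. The elements of the last kind span the socle.

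(2) Choose signs with $\epsilon_{\bar\alpha}=-\epsilon_\alpha$. Let $\psi$ be the linear form on $\La_{\bf c}$ which takes $C_\alpha$ to $\epsilon_\alpha/c_\alpha$ and vanishes on the other basis elements. The form $\psi(ab)$ pairs each basis path with its complement in some $C_\alpha$, so it is non-degenerate. Since $C_\alpha\nu(\alpha)=\alpha C_{\sigma\alpha}$ as paths, we get $\psi(\alpha b)=\epsilon_\alpha\epsilon_{\sigma\alpha}\psi(b\,\theta(\alpha))$. So $\La_{\bf c}$ is selfinjective, with a Nakayama automorphism $\cN$ which agrees with $\theta$ on each arrow up to sign. In particular $\cN^{2k}=\theta^{2k}$.
\end{rem}

The next lemma is essentially well known. We include a proof because we allow arbitrary fields and scalars.

\begin{lem}
Every indecomposable selfinjective special biserial algebra $\La=K\cQ'/I$, other than $K$, is isomorphic to some $\La_{\bf c}$.
\end{lem}

\begin{pf}
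Let $\nu$ be the Nakayama permutation of the vertices, so that $\soc(e_i\La)$ is spanned by a path from $i$ to $\nu i$. The modules $e_i\La$, $e_{\nu i}\La$ and $\La e_{\nu i}$ have the same dimension, and the left and right socles of $\La$ coincide.

Suppose an arrow starting at $i$ lies in the socle. Then $\dim e_i\La=2$. So for each $j$ in the $\nu$-orbit of $i$ there is an arrow $j\to\nu j$, and no other arrow starts at $j$ or ends at $\nu j$. Hence $\cQ'$ is an oriented cycle, and we let $\sigma$ take each arrow to the next one. If no arrow lies in the socle, then the condition $\alpha\sigma(\alpha)\neq0$ defines a permutation $\sigma$ of the arrows.

In both cases let $C_\alpha$ be the longest non-zero path starting with $\alpha$, and let $\ell_\alpha$ be its length. This path lies in the socle, so $\ell_{\sigma^{-1}\alpha}\leq\ell_\alpha$. Hence $\ell$ is constant on the cycles of $\sigma$. Therefore $\alpha\mapsto\sigma^{\ell_\alpha}\alpha$ is a permutation, and it takes the arrows starting at $i$ bijectively to those starting at $\nu i$.

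For each vertex $i$ at which only one arrow $\alpha$ starts, add an arrow $v_i:i\to\nu i$, with $\sigma v_i=v_{\nu i}$ and $\ell_{v_i}=1$. This gives data as in 1--3 of Definition \ref{data}. Sending $v_i$ to $C_\alpha$ defines a surjection $R\to\La$. The two paths $C_\alpha,C_{\bar\alpha}$ at any vertex have non-zero proportional images, so $z$ maps to zero for suitable ${\bf c}$. The induced surjection $\La_{\bf c}\to\La$ is injective on the socle, hence is an isomorphism.
\end{pf}

Until the end of Section 6 we let $\La=\La_{\bf c}$.

\subsection{The Brauer graph}

Let $H$ be the set of $\nu$-orbits of arrows. Both $\sigma$ and $x\mapsto\bar x$ act on $H$, and $\sigma^{\ell_x}x=x$ for $x\in H$. Put $\hat c(x)=\prod_{\alpha\in x}c_\alpha$. We also write $\hat c(\alpha)$ for $\hat c(x)$ when $\alpha\in x$.

\begin{defi}\normalfont
The vertices of $G_\La$ are the cycles of $\sigma$ on $H$. Let $v(x)$ be the one containing $x$. Each pair $\{x,\bar x\}$ with $x\neq\bar x$ is an edge joining $v(x)$ and $v(\bar x)$. A {\it cycle} of $G_\La$ is a sequence $\gamma=(x_1,\ldots,x_m)$, $m\geq1$, of elements belonging to distinct edges, such that $v(\bar x_i)=v(x_{i+1})$ for all $i$ modulo $m$. Its {\it parameter} is
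$$q(\gamma)=\prod_{i=1}^m\hat c(x_i)/\hat c(\bar x_i).$$
\end{defi}

Loops and double edges count as cycles. For $\nu=1$ this is the usual Brauer graph. In general it is the graph of orbits of \cite{LL, X} without its orbifold edges.

A {\it walk} in $\cQ$ is a composable word in the arrows and their formal inverses. For $r<0$ we define the walk $S_r(\alpha)=S_{-r}(\sigma^r\alpha)^{-1}$. We have $\theta^k(\alpha)=\kappa(\alpha)\alpha$ with $\kappa(\alpha)=\hat c(\sigma\alpha)/\hat c(\alpha)$. Extending $\kappa$ multiplicatively to walks gives
\begin{equation}\label{kappa}
\kappa(S_r(\alpha))=\hat c(\sigma^r\alpha)/\hat c(\alpha)\quad(r\in\bZ),\qquad \kappa(C_\alpha)=1.
\end{equation}

\begin{lem}\label{inner}
Assume (d). Then $\kappa(w)$ is a root of unity for every closed walk $w$, and $\theta^N$ is conjugation by a unit of $E$ for some $N\geq1$. In particular (c) holds.
\end{lem}

\begin{pf}
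Take $m\geq1$ with $q(\gamma)^m=1$ for all cycles $\gamma$. Choose scalars $y_v\in K^*$ such that
$$(\hat c(x)/\hat c(\bar x))^m=y_{v(x)}/y_{v(\bar x)}$$
for the edges of a spanning tree. By the choice of $m$ this equation holds for all edges, and it is trivial if $x=\bar x$. Therefore, if $\alpha\in x$ starts at $i$, the scalar $u_i=\hat c(x)^m/y_{v(x)}$ depends only on $i$. For $\alpha:i\to j$ we get $\kappa(\alpha)^m=u_j/u_i$. So $\kappa(w)^m=1$ for closed walks, and $\theta^{km}$ is conjugation by $\sum u_ie_i$. Now use Remark \ref{basic}(2).
\end{pf}

\begin{expl}\normalfont
Let $\La$ have generators $x,y$ with $x^2=y^2=0$, and one further relation as follows, where $m\geq1$ and $q\in K^*$.

(1) $(xy)^m+q(yx)^m=0$. Then $\nu=1$ and $G_\La$ is a loop with parameter $q^{\pm1}$. By Theorem \ref{main}, (Fg) holds if and only if $q$ is a root of unity.

(2) $(xy)^mx+q(yx)^my=0$. Now $\nu$ exchanges $x$ and $y$, and $G_\La$ is a point. So (Fg) holds for every $q$.
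\end{expl}

\section{Band modules}

The algebra $\La/\soc\La$ is a string algebra. Its strings of positive length are the walks
\begin{equation}\label{string}
S_{r_1}(\alpha_1)\cdots S_{r_m}(\alpha_m),\qquad 0<|r_i|<\ell_{\alpha_i},\quad r_ir_{i+1}<0,\quad \alpha_{i+1}=\overline{\sigma^{r_i}\alpha_i}.
\end{equation}
A band is a closed string of positive length which is not a proper power and all of whose powers are strings. We use the following facts from \cite{BR}. Every indecomposable non-projective $\La$-module is a string module or a band module. In particular $\La$ has finite type if there are only finitely many strings. A band $W$ gives pairwise non-isomorphic indecomposable modules $M(W,\lambda)$, $\lambda\in K^*$, in which one letter of $W$ acts by $\lambda$ and the others by $1$. They are fixed by the Auslander--Reiten translation of $\La/\soc\La$, and hence also by the translation $\tau$ of $\La$.

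For $\nu=1$, Erdmann \cite{E} found criminals by computing how $\Omega^2$ rescales $\lambda$. We follow this idea, using the Nakayama automorphism in place of the computation.

\begin{prop}\label{crim}
If (d) fails, then $\La$ has a criminal and no positive power of $\cN$ is inner.
\end{prop}

\begin{pf}
Let $\gamma=(x_1,\ldots,x_m)$ be a cycle whose parameter is not a root of unity. The elements $\bar x_i$ and $x_{i+1}$ are different, and they lie on one cycle of $\sigma$, whose length divides $\ell_{\bar x_i}$. So $x_{i+1}=\sigma^{r_i}\bar x_i$ with $0<|r_i|<\ell_{\bar x_i}$, and we may prescribe the sign of $r_i$. Choose $r_1,r_2,\ldots$ with alternating signs and with period $2m$.

Take an arrow $\alpha_1\in\bar x_1$ and define $\alpha_i\in\bar x_i$ recursively by (\ref{string}). Then $\alpha_{2m+1}$ lies in the $\nu$-orbit of $\alpha_1$. The recursion commutes with $\nu$, so $\alpha_{2mk+1}=\alpha_1$. The first $2mk$ factors therefore form a power of a band $W$. By (\ref{kappa}) the value of $\kappa$ on this power is $q(\gamma)^{2k}$. Hence $\kappa(W)$ is not a root of unity.

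Let $M=M(W,1)$. Rescaling its basis shows that the twist of $M$ by $\cN^{2kr}=\theta^{2kr}$ is $M(W,\kappa(W)^{\pm2r})$, which is not isomorphic to $M$ for $r\neq0$. So no non-zero power of $\cN$ fixes $M$, and no such power is inner. Finally, $\tau$ is the composite of $\Omega^2$ and the Nakayama functor \cite[IV.3.7]{ARS}. As $\tau M\cong M$, the module $\Omega^{2r}(M)$ is the twist of $M$ by $\cN^{\pm r}$. Thus $M$ is bounded and not periodic.
\end{pf}

\section{Closed walks}

Let $\sim$ be the equivalence relation on walks, compatible with concatenation, which is generated by cancelling $\alpha\alpha^{-1}$ and $\alpha^{-1}\alpha$ and by $C_\alpha\sim C_{\bar\alpha}$. We write $\Delta$ for the class of $C_\alpha$, leaving the starting vertex to the context. So $\Delta^j$ leads from $i$ to $\nu^ji$, for $j\in\bZ$. From $\alpha C_{\sigma\alpha}=C_\alpha\nu(\alpha)$ we get, for every walk $w$,
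\begin{equation}\label{Delta}
w\Delta\sim\Delta\,\nu(w).
\end{equation}
Closed walks $w,w'$ are {\it conjugate} if $wu\sim uw'$ for some walk $u$. For example $w$ is conjugate to $\nu(w)$. By (\ref{kappa}), $\kappa$ takes the same value on conjugate walks.

To distinguish conjugacy classes we use a tree $T$ whose half-edges are labelled by elements of $H$. The two halves $h,\bar h$ of an edge have labels of the form $x,\bar x$. The half-edges at a vertex are cyclically ordered, and if one has label $x$ then there are $\ell_x$ of them, with labels $x,\sigma x,\ldots,\sigma^{\ell_x-1}x$ in this order. Such a tree is built outwards from one labelled half-edge, and there is no choice at any step. So two half-edges with the same label are related by an automorphism of $T$ preserving all this structure. We write $\sigma h$ for the successor of $h$ at its vertex, and $fh=\overline{\sigma h}$. The distance between two edges, or half-edges, means the distance between the midpoints of the edges.

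Define a quiver $\hat\cQ$ whose arrows are the pairs $(\alpha,h)$ with $\alpha$ in the label of $h$. Its vertices are the sets $\{(\alpha,h),(\bar\alpha,\bar h)\}$, and $(\alpha,h)$ leads from the vertex containing it to the vertex containing $(\sigma\alpha,\sigma h)$. This is a covering of $\cQ$, so walks lift uniquely once a starting vertex is chosen. Each vertex of $\hat\cQ$ lies over an edge $\{h,\bar h\}$ of $T$, and an arrow moves this edge a distance at most one. The lifts of $C_\alpha$ and $C_{\bar\alpha}$ starting at the vertex of $(\alpha,h)$ both end at the vertex of $(\nu\alpha,h)$. Hence equivalent walks have lifts with the same end, and $\Delta$ does not move the edge of $T$.

\begin{lem}\label{finite}
If $T$ is finite then $\La$ has finite representation type.
\end{lem}

\begin{pf}
Lift a string (\ref{string}). Each factor turns about a vertex of $T$ from one edge to a different edge. Consecutive factors turn about opposite ends of the edge they share. So the $m+1$ edges form a path without backtracking in $T$. Hence $m$ is bounded, and there are finitely many strings.
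\end{pf}

\begin{prop}\label{walks}
Assume $T$ is infinite. Let $\omega=F_n(\alpha)$, where $n\geq1$ and $f^n\alpha=\alpha$, and let $j\in\bZ$. Then $\omega$ is not conjugate to any of the following closed walks $w$:\\
(1) $F_r(\beta)\Delta^j$, where $r\geq1$, $r\neq n$ and $\nu^jf^r\beta=\beta$;\\
(2) $\Delta^jS_m(\beta)^{-1}$, where $m\geq1$ and $\sigma^m\beta=\nu^j\beta$;\\
(3) $\Delta^j$, at a vertex fixed by $\nu^j$.
\end{prop}

\begin{pf}
We first describe the orbits of $f$ on $T$. View a half-edge as an oriented edge pointing towards its vertex. Then $h,fh,f^2h,\ldots$ is a walk in $T$. A closed walk in a tree uses each of its edges in both directions. So a finite $f$-orbit would be stable under $h\mapsto\bar h$, hence under $\sigma$, and would be all of $T$. Therefore the $f^ih$, $i\in\bZ$, are pairwise distinct. As $T$ is locally finite, the distance from $h$ to $f^ih$ tends to infinity with $|i|$. It follows that the walk $h,fh,\ldots$ converges to an end of $T$, and that it traverses, in the outward direction, every edge of the ray from its starting vertex to this end.

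In case (1), (\ref{Delta}) gives $w^t\sim F_{tr}(\beta)\Delta^{tj}$ for $t\geq1$. In case (2) it gives $w^{-t}\sim S_{tm}(\beta)\Delta^{-tj}$, which is a power of $\Delta$ when $\ell_\beta$ divides $t$. Put $r=0$ in cases (2) and (3), and in case (3) let $\beta$ start at the given vertex. Then in all cases $w^t$ is equivalent to $F_{tr}(\beta)$ followed by a power of $\Delta$, for infinitely many $t\geq 1$. We consider only such $t$.

Suppose $\omega u\sim uw$, so that $\omega^tu\sim uw^t$. Lift both sides, starting at the vertex of some $(\alpha,h)$, and let the lift of $u$ from there end at the vertex of $(\beta,h')$. We find that the distance between $f^{tn}h$ and $f^{tr}h'$ is at most the length of $u$. This forces $r>0$, and it shows that the $f$-walks from $h$ and $h'$ converge to the same end. They therefore share an oriented edge, so $h'=f^ih$ for some $i\in\bZ$.

Since $h$ and $f^nh$ have the same label, some automorphism $g$ of $T$ takes $h$ to $f^nh$, and it commutes with $f$. Applying $g^{-t}$ shows that the distance between $h$ and $f^{t(r-n)+i}h$ is bounded independently of $t$. Hence $r=n$, a contradiction.
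\end{pf}

\section{Two Hochschild classes}

\subsection{A bimodule resolution}

We adapt to bimodules, and to the normal element $z$, the construction of Shamash \cite{Sh} and Eisenbud \cite{Ei}. Unadorned tensor products are over $E$.

Let $\mathbb B$ be the reduced bar resolution of $R$. So $\mathbb B_r=R\otimes J^{\otimes r}\otimes R$, and
\begin{align*}
d[a_1|\cdots|a_r]={}&a_1[a_2|\cdots|a_r]+\sum_{i=1}^{r-1}(-1)^i[a_1|\cdots|a_ia_{i+1}|\cdots|a_r]\\
&+(-1)^r[a_1|\cdots|a_{r-1}]a_r.
\end{align*}
Define $s:\mathbb B_r\to\mathbb B_{r+1}$ by
$$s(a[a_1|\cdots|a_r]b)=\sum_{i=0}^r(-1)^i\,a[a_1|\cdots|a_i|z|\theta a_{i+1}|\cdots|\theta a_r]\,\theta(b).$$
This map commutes with the diagonal action of $\theta$. For $x\in J^{\otimes r}$ we have
\begin{equation}\label{homotopy}
s^2=0,\qquad (ds+sd)[x]=z[\theta x]-[x]z.
\end{equation}
Indeed, as $\theta(z)=z$, each term of $s^2$ occurs twice with opposite signs. In $ds[x]$, the terms in which the inserted $z$ remains a separate entry cancel against $sd[x]$. The terms containing $a_iz$ and $z\theta(a_i)$ cancel by (\ref{normal}), and only the two outer terms remain.

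Let $B=\La\otimes_R\mathbb B\otimes_R\La$. This is a complex of projective $\La$-bimodules, and $ds+sd=0$ on $B$. Let $B^{(j)}$ be $B$ with the right action changed to $x\cdot b=x\theta^{-j}(b)$. Then $s:B^{(j)}\to B^{(j-1)}$ is a bimodule map. Define a complex $P$ by
$$P_m=\bigoplus_{j\geq0}B^{(j)}_{m-2j},$$
with differential $d$ on $B^{(0)}$ and $d+s$ on $B^{(j)}$ for $j\geq1$.

\begin{lem}\label{res}
$P$ is a projective bimodule resolution of $\La$.
\end{lem}

\begin{pf}
The complexes $\La\otimes_R\mathbb B$ and $0\to R\stackrel{z}{\to}R\to0$ are projective resolutions of the right $R$-module $\La$. A comparison map from the second to the first is given by $b\mapsto[\,]b$ in degree $0$ and $b\mapsto-[z]b$ in degree $1$. Tensoring with $\La$ shows that $B$ has homology only in degrees $0$ and $1$, where it is free as a right $\La$-module on $[\,]$ and $[z]$ respectively. As $s([\,]b)=[z]\theta(b)$, the map $s$ induces isomorphisms $H_0(B^{(j)})\to H_1(B^{(j-1)})$ for $j\geq1$. So the only homology of the total complex $P$ is $H_0(B^{(0)})=\La$.
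\end{pf}

Assume (d), and take $N$ as in Lemma \ref{inner}. The $B^{(j)}$ with $j<N$ form a subcomplex $P'$ of $P$. The quotient is $P$, shifted by $2N$ and twisted by an inner automorphism. So in the derived category of $\La$-bimodules there is a triangle
\begin{equation}\label{triangle}
P'\longrightarrow\La\stackrel{\chi}{\longrightarrow}\La[2N]\longrightarrow P'[1].
\end{equation}
This defines the first class $\chi\in HH^{2N}(\La)$.

\subsection{The second class}

In this subsection we assume that (d) holds and that $T$ is infinite.

For $j\geq0$ let $\cC_j$ be the complex of bimodule maps from $\mathbb B$ to $R$, where the right action on the target is twisted by $\theta^j$. So $\varphi\in\cC_j^r$ satisfies $\varphi(a[x]b)=a\varphi(x)\theta^j(b)$, and the differential is $\delta\varphi=\varphi\circ d$. Put $\iota\varphi=\varphi\circ s\in\cC_{j+1}^{r-1}$. We let $\theta$ act on cochains by $\varphi\mapsto\theta\varphi\theta^{-1}$. This action commutes with $\delta$ and $\iota$. By (\ref{homotopy}) and (\ref{normal}) we have $\iota^2=0$, and $(\delta\iota+\iota\delta)\varphi$ takes $x$ to $z(\varphi(\theta x)-\theta\varphi(x))$. Hence
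\begin{equation}\label{anti}
\delta\iota+\iota\delta=0\quad\mbox{on $\theta$-invariant cochains.}
\end{equation}

The elements $[\alpha|f\alpha|\cdots|f^{r-1}\alpha]$, $r\geq0$, which we identify with the antipaths, generate a subcomplex of $\mathbb B$. It is the Koszul bimodule resolution of the quadratic monomial algebra $R$, see \cite{Ba, Sk}. So restriction to antipaths is a surjective quasi-isomorphism
$$\rho:\cC_j\to\bar\cC_j.$$
Here $\bar\cC_j^r$ has a basis of pairs $(p;b)$, where $p$ is an antipath of length $r$, say from $i$ to $i'$, and $b$ is a basis path of $R$ from $i$ to $\nu^ji'$. The cochain $(p;b)$ takes $p$ to $b$ and the other antipaths to zero.

\begin{lem}\label{eta0}
There is an even $n\geq2$ such that $f^n=1$ and $\kappa(F_n(\alpha))=1$ for all $\alpha$, and such that $\bar\cC_0^n$ contains a $\theta$-invariant cocycle
$$\bar\eta=\sum_\alpha a_\alpha\,(F_n(\alpha);e_\alpha)\qquad\mbox{with all }a_\alpha\in K^*.$$
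Here $e_\alpha$ is the idempotent at the start of $\alpha$.
\end{lem}

\begin{pf}
Start with any even $n\geq2$ such that $f^n=1$. In $K\cQ$ we have $\theta(F_n(\alpha))=\lambda_\alpha F_n(\nu\alpha)$, where $\lambda_\alpha\in K^*$ depends only on the $f$-cycle of $\alpha$. Now $\nu$ permutes the $f$-cycles. The product of the $\lambda$'s over one $\nu$-orbit of $f$-cycles has a positive power equal to $\kappa(F_n(\alpha))$, so it is a root of unity by Lemma \ref{inner}. Replacing $n$ by $mn$ raises each $\lambda_\alpha$ to the power $m$. We may therefore assume that all these products are $1$. Then $\kappa(F_n(\alpha))=1$, and we can choose $a_\alpha\in K^*$, constant on $f$-cycles, with $a_{\nu\alpha}\lambda_\alpha=a_\alpha$. This says that $\bar\eta$ is invariant. Since $n$ is even, $\delta\bar\eta$ takes $F_{n+1}(\alpha)$ to $(a_{f\alpha}-a_\alpha)\alpha=0$.
\end{pf}

Cocycles of this shape are familiar from the Hochschild cohomology of gentle algebras \cite{CSSS}, and Lemma \ref{exact} below is a twisted form of part of that computation. Related higher products on Brauer graph algebras appear in \cite{OZ}. Our task is to extend $\bar\eta$ to a cocycle on $P$.

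Fix $n$ as in the Lemma. Let $\cD_j^r$ consist of those $\varphi\in\cC_j^r$ with the following property. Whenever $p_1,\ldots,p_r$ are basis paths of $J$ and the basis path $b$ occurs in $\varphi[p_1|\cdots|p_r]$, the closed walk
$$p_1\cdots p_r\,\Delta^j\,b^{-1}$$
is conjugate to $F_n(\alpha)$ for some $\alpha$. The product here is concatenation in $\cQ$.

The operators $\delta$, $\iota$ and $\theta$ do not change the conjugacy class of this walk. For $\delta$, the first term conjugates the walk, the middle terms leave it alone, and the last term replaces $\Delta^j$ by $p\Delta^j\nu^j(p)^{-1}\sim\Delta^j$ for some path $p$. For $\theta$ and $\iota$ use (\ref{Delta}), which gives in particular
$$p_1\cdots p_i\,C_\beta\,\nu(p_{i+1}\cdots p_r)\,\Delta^j\sim p_1\cdots p_r\,\Delta^{j+1}.$$
So $\cD_j$ is a $\theta$-stable direct summand of the complex $\cC_j$, with a complement given by the other conjugacy classes, and $\iota\cD_j\subseteq\cD_{j+1}$. The map $\rho$ respects this decomposition. It restricts to a surjective quasi-isomorphism $\cD_j\to\bar\cD_j$, where $\bar\cD_j$ is spanned by the pairs $(p;b)$ with $p\Delta^jb^{-1}$ conjugate to some $F_n(\alpha)$. Note that $\bar\eta\in\bar\cD_0$.

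We need to take $\theta$-invariants, although the characteristic of $K$ may divide $k$.

\begin{lem}\label{inv}
The map $\rho:\cD_j^\theta\to\bar\cD_j^\theta$ is a surjective quasi-isomorphism.
\end{lem}

\begin{pf}
The automorphism $\theta^k$ multiplies the coefficient of $b$ in $\varphi[p_1|\cdots|p_r]$ by $\kappa(p_1\cdots p_r\Delta^jb^{-1})^{-1}$. So it acts trivially on $\cD_j$, by Lemma \ref{eta0}, and $\cD_j$ is a complex of modules for the cyclic group of order $k$.

The kernel of $\rho$ on $\cD_j$ is acyclic, and it is zero in degree $0$. For $r\geq1$ the group $\langle\nu\rangle$ permutes the tuples $(p_1,\ldots,p_r)$ freely. So each term of the kernel is a direct sum of $k$ subspaces which are permuted cyclically. It is therefore a free, hence injective, module for the group algebra. It follows that $\rho$ splits equivariantly in each degree. The kernel is a bounded below acyclic complex of injectives, so it is equivariantly contractible. Both properties pass to invariants.
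\end{pf}

\begin{lem}\label{exact}
We have $H^r(\cD_j^\theta)=0$ for all $j\geq0$ and $r<n$.
\end{lem}

\begin{pf}
By Lemma \ref{inv} it is enough to find a map $h$ on $\bar\cD_j$ which commutes with $\theta$ and satisfies $h\delta+\delta h=1$ in degrees below $n$. In degree $r$ we have $\delta=\delta'+(-1)^{r+1}\delta''$, where
$$\delta'(p;b)=\sum_\alpha(\alpha p;\alpha b),\qquad \delta''(p;b)=\sum_\beta(p\beta;b\,\theta^j(\beta)).$$
The sums are over the arrows for which $\alpha p$, or $p\beta$, is an antipath, and the symbol is linear in its second entry. By Proposition \ref{walks}, the following pairs do not occur in $\bar\cD_j$ in degrees below $n$, where $e$ denotes a trivial path:
\begin{enumerate}
\item[(1)] $(F_r(\beta);e)$ with $r\geq1$ and $\nu^jf^r\beta=\beta$;
\item[(2)] $(e;S_m(\beta))$ with $m\geq1$ and $\sigma^m\beta=\nu^j\beta$;
\item[(3)] $(e;e)$.
\end{enumerate}
Call a pair {\it reduced} unless its two paths start with the same arrow. Put $h=0$ on reduced pairs and $h(\alpha p;\alpha b)=(p;b)$. Then $h$ preserves $\bar\cD_j$ and commutes with $\theta$. Its values are reduced, because $f\alpha\neq\sigma\alpha$.

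Let $(p;b)$ be a reduced pair in $\bar\cD_j$ of degree below $n$. As it is not of type (3), there is exactly one arrow $\alpha$ such that $\alpha p$ is an antipath and $\alpha b\neq0$. So $\delta'(p;b)=(\alpha p;\alpha b)$, and $\delta'(\alpha p;\alpha b)=0$. Every pair of degree below $n$ has one of these two forms, so $h\delta'+\delta'h=1$ in these degrees. It remains to check that $h\delta''=\delta''h$ on both forms.

There is also exactly one arrow $\beta$ such that $p\beta$ is an antipath and $b\,\nu^j(\beta)\neq0$. We claim that $(p\beta;b\,\nu^j(\beta))$ is reduced. This is clear if $p$ and $b$ are non-trivial. If $b$ is trivial it holds because $(p;b)$ is not of type (1), and if $p$ is trivial it holds because $(p;b)$ is not of type (2). Hence $h\delta''(p;b)=0=\delta''h(p;b)$.

The claim also shows that $p\beta$ starts with $f\alpha$ and $b\,\nu^j(\beta)$ starts with $\sigma\alpha$, since at least one of these statements holds by the choice of $\alpha$. Therefore $\delta''(\alpha p;\alpha b)=(\alpha p\beta;\alpha b\,\theta^j(\beta))$, and applying $h$ gives $\delta''(p;b)=\delta''h(\alpha p;\alpha b)$.
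\end{pf}

\begin{prop}\label{eta}
There is a cocycle $\eta_0\in\cC_0^n$ with $\rho(\eta_0)=\bar\eta$, and a cocycle $\eta:P_n\to\La$ whose restriction to $B_n^{(0)}$ is the reduction of $\eta_0$ modulo $z$.
\end{prop}

\begin{pf}
By Lemma \ref{inv} we can lift $\bar\eta$ to a cocycle $\eta_0\in\cD_0^\theta$. Put $\eta_{-1}=0$. For $1\leq j\leq n/2$ we construct $\eta_j\in\cD_j^\theta$, of degree $n-2j$, such that
\begin{equation}\label{descent}
\delta\eta_j+\iota\eta_{j-1}=0.
\end{equation}
Suppose $\eta_{j-1}$ has been found. Then $\iota\eta_{j-1}$ lies in $\cD_j^\theta$ and has degree $n-2j+1<n$. By (\ref{anti}),
$$\delta\iota\eta_{j-1}=-\iota\delta\eta_{j-1}=\iota^2\eta_{j-2}=0.$$
So $\eta_j$ exists by Lemma \ref{exact}. Modulo $z$, each $\eta_j$ gives a bimodule map $B^{(j)}_{n-2j}\to\La$. Together these define $\eta:P_n\to\La$, and the equations $\delta\eta_0=0$ and (\ref{descent}) say that $\eta$ is a cocycle.
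\end{pf}

By Lemma \ref{res} this gives a class $\eta\in HH^n(\La)$.

\section{The proof of Theorem \ref{main}}

Lemma \ref{inner} gives (d) $\Rightarrow$ (c). Proposition \ref{crim} gives (c) $\Rightarrow$ (d) and (b) $\Rightarrow$ (d). For an algebraically closed field, (a) $\Rightarrow$ (b) is \cite[5.3]{EHSST}. It follows for any field, because (Fg) and boundedness are preserved by extension of scalars, while periodicity descends by the Noether--Deuring theorem.

\medskip

{\bf Proof of (d) $\Rightarrow$ (a).} We find a subalgebra of $HH^*(\La)$, generated by one or two elements of positive even degree, over which $HH^*(\La,X)$ is finitely generated for every finite-dimensional bimodule $X$. This implies (Fg): take $X=\La$, and then $X=\Hom_K(M,M')$, for which $HH^*(\La,X)=\Ext_\La^*(M,M')$.

(1) Suppose $T$ is finite. The tree does not depend on the field, so by Lemma \ref{finite} the algebra has finite type over the algebraic closure of $K$. Dugas \cite{Du} proved that a non-simple indecomposable selfinjective algebra of finite type over an algebraically closed field is periodic as a bimodule. This descends to $K$ by Noether--Deuring. So $\Omega^r_{\La^e}(\La)\cong\La$ for some even $r>0$. The corresponding class induces isomorphisms $HH^i(\La,X)\to HH^{i+r}(\La,X)$ for $i\geq1$, and we are done.

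From now on $T$ is infinite, so that we have the classes $\chi$ and $\eta$. For a complex $Y$ of $\La$-bimodules put
$$\mathcal H(Y,X)=\bigoplus_i\Hom_{D(\La^e)}(Y,X[i]).$$
Composition with $\eta\otimes^L_\La X:X\to X[n]$ makes this a module over the polynomial ring $K[\eta]$, naturally in $Y$.

(2) We claim that $\mathcal H(B,X)$ is finitely generated over $K[\eta]$.

Since $B$ is induced from $\mathbb B$, we have $\mathcal H(B,X)=HH^*(R,X)$. Let $\pi:R\to\La$ be the projection. Proposition \ref{eta} says that $\eta\pi=\pi\eta_0$ in $D(R^e)$. Apply $-\otimes_R^LX$ and compose with the multiplication $\La\otimes^L_RX\to X$. This shows that $\eta\otimes_\La^LX$ and $\eta_0\otimes^L_RX$ agree in $D(R^e)$. So $\eta$ acts on $HH^*(R,X)$ as the cup product with $\eta_0$.

Compute $HH^*(R,X)$ by restricting cochains to antipaths. The resulting complex has finite-dimensional terms, and for $\varphi$ of degree $r$ we have
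$$(\eta_0\cup\varphi)(F_{n+r}(\alpha))=a_\alpha\,\varphi(F_r(\alpha)).$$
As all $a_\alpha$ are non-zero, this chain map is bijective in degrees $r\geq1$. Hence $HH^r(R,X)\to HH^{r+n}(R,X)$ is bijective for $r\geq2$, which proves the claim.

(3) We claim that $\mathcal H(P',X)$ is finitely generated over $K[\eta]$.

We have $\mathcal H(B^{(j)},X)=\mathcal H(B,X')$, where $X'$ is $X$ with the right action twisted by $\theta^j$. This identification is $K[\eta]$-linear, since $\eta$ is tensored on the left of $X$. The complex $P'$ has a finite filtration whose quotients are shifts of the $B^{(j)}$. So the claim follows from (2), as $K[\eta]$ is Noetherian.

(4) The triangle (\ref{triangle}) gives an exact sequence of $K[\eta]$-modules
$$HH^{*-2N}(\La,X)\stackrel{\chi}{\longrightarrow}HH^*(\La,X)\longrightarrow\mathcal H(P',X).$$
By (3) the cokernel of $\chi$ is finitely generated over $K[\eta]$. By induction on the degree, homogeneous lifts of its generators generate $HH^*(\La,X)$ over $K[\chi,\eta]$. This completes the proof. \hfill$\Box$

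\section{The proof of Theorem \ref{counter}}

Let $K$ be algebraically closed, and let $A$ be a canonical algebra of type $(2,2,2,2,2)$. Its quiver consists of five paths $a_ib_i$ of length two from a common source to a common sink, with relations
$$a_ib_i=a_2b_2-\lambda_ia_1b_1\qquad(i=3,4,5),$$
where $\lambda_3,\lambda_4,\lambda_5\in K^*$ are distinct. Then $\dim A=7+10+2=19$. In this section $\La$ denotes the trivial extension $A\ltimes DA$, where $D=\Hom_K(-,K)$. It is symmetric, of dimension $38$. The module categories of such algebras were studied by Lenzing and Skowro\'nski \cite{LS}, and the description in (1) and (2) below is standard.

We use the following facts from \cite{GL}. There is a weighted projective line $\bX$ with $D^b({\rm mod}\,A)\simeq D^b({\rm coh}\,\bX)$. The category ${\rm coh}\,\bX$ is hereditary, and $\Ext^1(F,G)\cong D\Hom(G,\tau F)$, where $\tau$ is the twist by $\vec\omega=3\vec c-\sum_{i=1}^5\vec x_i$ and $2\vec x_i=\vec c$. An indecomposable sheaf either has finite length or is a vector bundle, and vector bundles are filtered by line bundles $\cO(\vec x)$. If $\vec x=l\vec c+\sum l_i\vec x_i$ with $l_i\in\{0,1\}$, then $\dim\Hom(\cO,\cO(\vec x))=\max(l+1,0)$.

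For our weights $2\vec\omega=\vec c$. So $\tau^2F\cong F$ when $F$ has finite length, and for $m\geq1$,
\begin{equation}\label{O}
\Hom(\cO,\tau^{-m}\cO)=0,\qquad\dim\Hom(\cO,\tau^{2m}\cO)=m+1.
\end{equation}

(1) Grade $\La$ with $A$ in degree $0$ and $DA$ in degree $1$. By Happel's theorem \cite{Ha}, the stable category of graded $\La$-modules is triangle equivalent to $D^b({\rm coh}\,\bX)$, and we identify the two. The Nakayama functor on graded modules is a shift of the grading by one, which we denote by $\langle1\rangle$. Since $\tau=\Omega^2\langle1\rangle$, we have $F\langle1\rangle\cong\tau F[2]$. Let $U$ be the functor which forgets the grading. For sheaves $F,G$ and $i\geq1$ we get
$$\Ext^i_\La(UF,UG)\cong\bigoplus_{r\in\bZ}\Hom(F,\tau^rG[2r+i]).$$
As ${\rm coh}\,\bX$ is hereditary, only one summand contributes. In positive degrees,
\begin{equation}\label{ext}
\begin{split}
\Ext_\La^{2m}(UF,UG)&\cong\Hom(F,\tau^{-m}G),\\
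\Ext_\La^{2m+1}(UF,UG)&\cong D\Hom(G,\tau^{m+1}F).
\end{split}
\end{equation}

(2) Every indecomposable non-projective $\La$-module is of the form $\Omega^a(UF)$, with $a\in\bZ$ and $F$ an indecomposable sheaf.

The indecomposable objects of $D^b({\rm coh}\,\bX)$ are shifts of sheaves, so we must show that every $\La$-module can be graded. Write the seven simple modules concentrated in degree $0$ as $G_i[t_i]$, with $G_i$ a sheaf. Let $M$ be an indecomposable non-projective graded module, corresponding to $F[t]$. A surjection from $M$ to a simple module does not factor through a projective. So if $G_i[t_i]\langle r\rangle$ occurs in the top of $M$, then $t_i+2r-t\in\{0,1\}$. Hence the degrees occurring in $M$ lie in an interval whose length is bounded independently of $M$. This means that the $\bZ$-covering of $\La$ defined by the grading is locally support-finite. For such a covering the push-down functor $U$ is dense \cite{DLS}, as required.

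(3) All modules have complexity at most two. Filtering $F$ and $G$ by line bundles and simple sheaves shows that the dimensions in (\ref{ext}) grow at most linearly in $m$. By (2), the same holds for $\Ext^i_\La(M,\La/\rad\La)$ for every module $M$.

(4) There are no criminals. By (2) it is enough to look at $UF$ with $F$ indecomposable. If $F$ has finite length then $\Omega^4(UF)\cong U(\tau^2F)\cong UF$, so $UF$ is periodic. Otherwise $F$ contains a line bundle, so the dimensions of $\Ext_\La^{2m+1}(UF,U\cO)\cong D\Hom(\cO,\tau^{m+1}F)$ are unbounded. Then $UF$ is not bounded.

(5) The condition (Fg) fails. Let $M=U\cO$. By (\ref{O}) and (\ref{ext}), for all $m\geq1$,
$$\Ext_\La^{2m}(M,M)=0,\qquad\dim\Ext_\La^{4m-1}(M,M)=m+1.$$
Suppose (Fg) holds. Then $\Ext^*_\La(M,M)$ is finitely generated over $HH^*(\La)$. This ring is Noetherian and graded commutative, so it is finitely generated as a module over its even part. But all elements of positive even degree map to zero in $\Ext^*_\La(M,M)$. Hence $\Ext^*_\La(M,M)$ is finitely generated over $HH^0(\La)$, and so it is finite-dimensional. This is a contradiction. \hfill$\Box$

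\end{document}
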